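\documentclass[12pt, notitlepage]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{obs}[prop]{Observation}
\newtheorem{quest}[prop]{Question}

\newcommand{\Des}{\operatorname{Des}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Bal}{\operatorname{Bal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Proj}{\mathsf{P}}

\title{Ascending runs in permutations avoiding a pattern with two layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewis counted the alternating permutations that avoid $2143$. We count the permutations with any prescribed multiset of ascending run lengths that avoid any pattern made of two decreasing layers, of sizes $a$ and $b$ with $a+b\geq 4$. The answer is the constant term of a product of $a+b-2$ generating functions for walks on a half-line. It also records the run lengths of the inverse permutation, and it depends only on $a+b$. One special case is an explicit double sum for the number of $2143$-avoiding permutations with descent set $\{r,2r,\ldots\}$, for every $r$ and every length. In the other direction, we show that for $r\geq3$ the $2143$-avoiding permutations with \emph{ascent} set $\{1,r+1,2r+1,\ldots\}$ are not counted by a P-recursive sequence.
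\end{abstract}

\section{Introduction}

In \cite{Lewis}, Lewis counted the set $A_n(2143)$ of alternating permutations of length $n$ with no occurrence of $2143$. By matching generating trees he found that
\[
|A_{2n}(2143)|=\frac{2\,(3n)!}{n!\,(n+1)!\,(n+2)!},
\]
the number of standard Young tableaux of shape $\langle n,n,n\rangle$, and he gave a companion product for odd lengths. He asked what can be said about the set $\Des_{n,r}$ of permutations of length $n$ with descent set $\{r,2r,\ldots\}$. The alternating permutations are the case $r=2$.

Later work has mostly produced equivalences between patterns. Several conjectures of \cite{Lewis} were settled in \cite{Bona, CCZ, XuYan}. Gowravaram and Jagadeesan \cite{GJ} and Yan \cite{Yan} carried the prefix exchange of Backelin, West and Xin \cite{BWX} over to alternating permutations, and Zhou and Yan \cite{ZhouYan} refined it by peak sets. Bloom \cite{Bloom} and Yan, Ge and Zhang \cite{YGZ} found bijections that preserve the descent set, and these give equivalences for $\Des_{n,r}$. Recently Luo et al.\ \cite{Luo} counted $\Des_{n,r}(\pi)$ for the patterns $\pi$ of length three. Dong, Liu and Zhao \cite{DLZ} and Zhang and Zhao \cite{ZZ} matched $2143$ with $3421$ while preserving the set of descent tops. To our knowledge, no formula was known for $|\Des_{n,r}(2143)|$ when $r\geq3$.

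In this paper we replace the alternating condition by an arbitrary multiset of run lengths, and we replace $2143$ by an arbitrary two-layer pattern
\[
J_a\oplus J_b=a\cdots21\,(a+b)\cdots(a+1),\qquad a+b\geq4.
\]
Our main result, Theorem \ref{thm:main}, is a formula for the joint distribution of the run lengths of $w$ and the run lengths of $w^{-1}$ over the permutations $w$ that avoid $J_a\oplus J_b$. It can also keep track of the first and last runs separately. The formula depends only on $a+b$. In particular, $2143$ and $1432$ are equivalent for every $\Des_{n,r}$, as are the members of a family of patterns of each greater length. This answers the question in \cite{Lewis} of whether such families exist. For $2143$ the formula reduces to a double sum (Corollary \ref{cor:double}), whose case $r=2$ counts the permutations treated by Lewis.

It is natural to hope for the same result one descent set at a time. We show that this is too much to ask. The sequence $|\Des_{rn,r}(J_a\oplus J_b)|$ is always P-recursive, but there are periodic descent sets for which the number of $2143$-avoiding permutations is not (Theorem \ref{thm:nonP}).

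Section \ref{sec:prelims} sets up notation and recalls the known tools. In Section \ref{sec:transfer} we express the count through a transfer operator. The idea of cutting a permutation along a staircase comes from \cite{BW, BWX}, and we treat the two sides with growth diagrams \cite{Kra}. In Section \ref{sec:main} we observe that the operator is a determinant, and we invert it with the master theorem of MacMahon, Cartier and Foata \cite{CF}. Section \ref{sec:2143} works out the case $2143$. In Section \ref{sec:tree} we extend Lewis's generating tree to longer descending runs and prove the negative result. Section \ref{sec:open} lists some questions, and Section \ref{sec:appendix} compares our formulas with published data.

\section{Preliminaries}\label{sec:prelims}

\subsection{Permutations and runs}

A permutation \emph{avoids} a pattern $\pi$ if none of its subsequences is order-isomorphic to $\pi$. For a set $S$ of permutations, $S(\pi)$ is the subset avoiding $\pi$. We write $S_n$ for the set of all permutations of length $n$.

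A \emph{run} of a word is a maximal increasing block of consecutive entries. Let $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$ be commuting variables, with $x_i$ and $y_i$ of degree $i$. If $w$ has runs of lengths $r_1,\ldots,r_m$, put $x(w)=x_{r_1}\cdots x_{r_m}$ and $y(w)=y_{r_1}\cdots y_{r_m}$. For example, $x(2451637)=x_3x_2^2$. Set
\[
X(u)=1+\sum_{i\geq1}x_iu^i,\qquad Y(u)=1+\sum_{i\geq1}y_iu^i,
\]
and define $c_i$ and $d_i$ by $1/X(u)=1-\sum_{i\geq1} c_iu^i$ and $1/Y(u)=1-\sum_{i\geq1} d_iu^i$. Then $x_n$ is the sum of $c_\alpha=\prod_i c_{\alpha_i}$ over all compositions $\alpha$ of $n$. Hence
\begin{equation}\label{eq:runs}
x(w)=\sum_\alpha c_\alpha ,
\end{equation}
where $\alpha$ ranges over the compositions that cut $w$ into increasing blocks. The same holds for $y$ and $d$. (This is the substitution in Gessel's run theorem \cite{GesselThesis}.)

Throughout, $a,b\geq1$ and $p=a+b-2\geq2$. Call a pair $(k,l)$ of nonnegative integers \emph{admissible} if $k=0$ in case $a=1$, and $l=0$ in case $b=1$. For such a pair define
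\[
G^{a,b}_{k,l}=\sum_{n\geq k+l}\ \sum_w x(w_{k+1}\cdots w_{n-l})\,y(w^{-1}).
\]
The inner sum is over the $w\in S_n(J_a\oplus J_b)$ whose first $k$ entries increase and whose last $l$ entries increase. The case of most interest is $G^{a,b}_{0,0}=\sum_w x(w)y(w^{-1})$, where the sum is over all permutations avoiding $J_a\oplus J_b$.

\subsection{Walks}

We write $\bar z=1/z$. Let $\sigma(z)$ be a formal power series in variables other than $z$, with zero constant term, whose coefficients are Laurent polynomials in $z$. Consider walks on $\mathbb Z$ in which a step of size $j$ has weight $[z^j]\sigma$. The \emph{walk series} $M(z)$ of $\sigma$ has as its coefficient of $z^k$ the total weight of the walks from $0$ to $k$ that are never negative. A classical identity \cite{Spitzer, Gessel80} says that
\begin{equation}\label{eq:spitzer}
M(z)=\exp\Big(-\big[\log(1-\sigma(z))\big]_{\geq0}\Big),
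\end{equation}
where $[\,\cdot\,]_{\geq0}$ keeps the nonnegative powers of $z$. Indeed, both sides are free of negative powers and satisfy $[(1-\sigma)M]_{\geq0}=1$, and these conditions determine $M$. Taking the steps of a walk in the opposite order gives the following.

\begin{obs}\label{obs:reverse}
The coefficient $[z^k]M(z)$ is also the total weight of the walks from $-k$ to $0$ that are never positive.
\end{obs}

\subsection{Schur functions and fillings}

For a weakly decreasing vector $\lambda\in\mathbb Z^m$, let
\[
s_\lambda(u_1,\ldots,u_m)=\det\big(u_i^{\lambda_j+m-j}\big)\big/\det\big(u_i^{m-j}\big).
\]
These form a basis of the symmetric Laurent polynomials, and those with $\lambda_m\geq0$ span the symmetric polynomials. Let $h_i$ be the complete symmetric polynomial, with $h_{-1}=0$. We use the Pieri rule \cite[Section 7.15]{EC2} and its image under $u\mapsto\bar u$. The product $h_i(u)s_\lambda$ is the sum of the $s_\mu$ with $\mu_1\geq\lambda_1\geq\cdots\geq\mu_m\geq\lambda_m$ and $|\mu|=|\lambda|+i$. The product $h_i(\bar u)s_\lambda$ is the sum of the $s_\mu$ with $\lambda_1\geq\mu_1\geq\cdots\geq\lambda_m\geq\mu_m$ and $|\mu|=|\lambda|-i$. For a partition $\lambda$, the first product adds a horizontal strip. The second removes one, once the terms with $\mu_m<0$ are discarded.

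Consider a rectangular grid of cells. For a cell $\gamma$, let $\SW(\gamma)$ be the rectangle of cells weakly to the left of and weakly below $\gamma$, and define $\NE(\gamma)$ symmetrically. A \emph{board} is a set of cells that contains $\SW(\gamma)$ whenever it contains $\gamma$. Its boundary is a path of east and south steps from the northwest corner of the grid to the southeast corner. A \emph{filling} puts a nonnegative integer in each cell. An \emph{$a$-chain} is a sequence of $a$ nonzero cells, each strictly to the right of and strictly below the one before.

\begin{prop}[{\cite[Section 4.1]{Kra}}]\label{prop:growth}
The fillings of a board $F$ such that no $\SW(\gamma)$ with $\gamma\in F$ contains an $a$-chain are in bijection with the following labelings of the vertices of its boundary. The labels are partitions with at most $a-1$ parts, the first and last labels are empty, each east step adds a horizontal strip, and each south step removes one. The size of a strip is the sum of the filling over the column or row that the step crosses.
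\end{prop}

\section{A transfer operator}\label{sec:transfer}

Let $\alpha$ and $\beta$ be compositions of $n$. Suppose that $\alpha$ cuts $w$ into increasing blocks and $\beta$ cuts $w^{-1}$ into increasing blocks. Plot the points $(i,w_i)$, group the positions into columns according to $\alpha$, and group the values into rows according to $\beta$. Counting the points in each cell gives a filling of the grid with column sums $\alpha$ and row sums $\beta$. Points in a common row or column must increase, so each such filling comes from exactly one $w$. Two points form an inversion exactly when their cells form a $2$-chain.

Given a filling, let $L$ be the set of cells $\gamma$ such that $\SW(\gamma)$ contains an $a$-chain. Let $R$ be the set of cells $\gamma$ such that $\NE(\gamma)$ contains a $b$-chain. Then $R$ and the complement of $L$ are boards.

\begin{obs}\label{obs:LR}
The permutation $w$ avoids $J_a\oplus J_b$ if and only if $L\cap R=\emptyset$.
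\end{obs}
\begin{proof}
Given an occurrence of the pattern, take the cell in the row of its first entry and the column of its $a$th entry. This cell lies in $L\cap R$.

Conversely, let $\gamma\in L\cap R$, and choose a point in each cell of the two chains. One of the chains has at least two cells, so it does not use the corner $\gamma$ of its rectangle. Thus each point of the first chain is in a different cell from each point of the second, and that cell is weakly to the southwest. The first point is therefore earlier and smaller than the second, and the $a+b$ points form the pattern.
\end{proof}

A \emph{staircase} is a path from the northwest corner of the grid to the southeast corner made of east steps, south steps, and diagonal steps that each cross one cell. Its \emph{sign} is $(-1)^{e}$, where $e$ is the number of diagonal steps. Let $F^-$ be the set of cells that lie under the staircase or are crossed by it. Let $F^+$ be the set of cells that lie over it or are crossed by it.

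\begin{prop}\label{prop:euler}
Suppose that $R$ and the complement of $L$ are any two boards. The sum of the signs of the staircases with $F^-\cap L=F^+\cap R=\emptyset$ is $1$ if $L\cap R=\emptyset$, and is $0$ otherwise.
\end{prop}
\begin{proof}
A staircase is specified by the board $F$ of cells lying under it, together with the set of crossed cells. The latter may be any set of minimal cells of the complement of $F$. The conditions say that $R\subseteq F$ and that neither $F$ nor the crossed cells meet $L$. Fix such an $F$. If $F$ is not the whole complement of $L$, then some minimal cell of the complement of $F$ lies outside $L$, and the sum over the sets of crossed cells vanishes. If $F$ is the complement of $L$, then no cell may be crossed, and $R\subseteq F$ holds exactly when $L\cap R=\emptyset$.
\end{proof}

Introduce \emph{lower} variables $z_1,\ldots,z_{a-1}$ and \emph{upper} variables $z_a,\ldots,z_p$. There are $b-1$ upper variables. The Laurent polynomials that are symmetric in each of the two groups have the basis
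\[
|\mu,\nu\rangle=s_\mu(\bar z_1,\ldots,\bar z_{a-1})\,s_\nu(z_a,\ldots,z_p).
\]
Let $\Pi$ be the projection that deletes $|\mu,\nu\rangle$ when $\mu$ or $\nu$ has a negative part. Writing $h_i(z)$ and $h_i(\bar z)$ for the complete symmetric polynomials in all $p$ variables, define $K$ by
\begin{equation}\label{eq:K}
\begin{split}
1-K={}&\sum_{i\geq1}c_ih_i(\bar z)+\sum_{j\geq1}d_jh_j(z)\\
&-\sum_{i,j\geq1}c_id_j\big(h_i(\bar z)h_j(z)-h_{i-1}(\bar z)h_{j-1}(z)\big).
\end{split}
\end{equation}

\begin{prop}\label{prop:transfer}
Let $(k,l)$ be admissible. There is a unique power series $\Phi$ in the $x_i$ and $y_i$, with coefficients in the image of $\Pi$, such that
\[
\Pi(K\Phi)=h_k(\bar z_1,\ldots,\bar z_{a-1}).
\]
The coefficient of the monomial $z_p^l$ in $\Phi$ is $G^{a,b}_{k,l}$.
\end{prop}
\begin{proof}
Fix a grid and a staircase. Let $\xi_i$ mark the sum of column $i$, and let $\eta_j$ mark the sum of row $j$. We first find the generating function $Z$ for the fillings with $F^-\cap L=F^+\cap R=\emptyset$.

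Let $Z^-$ count the fillings of $F^-$ that satisfy the first condition, and let $Z^+$ count the fillings of $F^+$ that satisfy the second. The two regions overlap only in the crossed cells. A crossed cell $\gamma$, in column $i$ and row $j$, is maximal in $F^-$. So it enters the first condition only as the corner of $\SW(\gamma)$. If $a\geq2$, its entry is unconstrained and contributes a factor $1/(1-\xi_i\eta_j)$ to $Z^-$. If $a=1$, its entry must be $0$. The same holds for $Z^+$ and $b$. Since $a$ and $b$ are not both $1$, in every case
\[
Z=Z^-Z^+\prod_{(i,j)\text{ crossed}}(1-\xi_i\eta_j).
\]

Apply Proposition \ref{prop:growth} to $F^-$, and to $F^+$ turned through a half turn. As we follow the staircase, we carry a partition $\mu$ with at most $a-1$ parts and a partition $\nu$ with at most $b-1$ parts. Both begin and end empty. An east step adds a horizontal strip to $\mu$ and removes one from $\nu$, and a south step does the opposite. At a diagonal step, the boundary of $F^-$ goes east and then south, while that of $F^+$ goes south and then east. So each partition first gains a strip and then loses one, and the gain needs no projection. Put
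\[
H(\xi)=\prod_{m=1}^p\frac1{1-\xi\bar z_m},\qquad H'(\eta)=\prod_{m=1}^p\frac1{1-\eta z_m}.
\]
By the Pieri rules, the product of $Z$ and the sign of the staircase is computed as follows. Start from $1=|\emptyset,\emptyset\rangle$. For each east, south or diagonal step, multiply by
\[
H(\xi_i),\qquad H'(\eta_j)\qquad\text{or}\qquad-(1-\xi_i\eta_j)H(\xi_i)H'(\eta_j),
\]
respectively, and then apply $\Pi$. At the end, take the coefficient of $|\emptyset,\emptyset\rangle$.

Suppose first that $k=l=0$. By \eqref{eq:runs}, $G^{a,b}_{0,0}$ counts the fillings of all grids that have positive column and row sums and correspond to avoiding permutations. Here a column of sum $i$ has weight $c_i$, and a row of sum $j$ has weight $d_j$. Insert Observation \ref{obs:LR} and Proposition \ref{prop:euler}, and sum over all grids and staircases. The three kinds of step contribute the three sums in \eqref{eq:K}. Thus, if $T$ is the operator $f\mapsto\Pi((1-K)f)$, then $G^{a,b}_{0,0}$ is the coefficient of $|\emptyset,\emptyset\rangle$ in $\sum_{m\geq0}T^m1$.

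If $k\geq1$, the grid has an additional first column of sum $k$ and weight $1$. Since $a\geq2$, this column does not meet $L$. We may therefore add it to $R$ before applying Proposition \ref{prop:euler}, without changing whether $L\cap R$ is empty. The effect is that the staircase must begin with an east step. So the starting vector becomes $\Pi h_k(\bar z)=h_k(\bar z_1,\ldots,\bar z_{a-1})$. Similarly, if $l\geq1$, we add the last column, of sum $l$, to $L$. The staircase must then end with an east step, and this step reaches $|\emptyset,\emptyset\rangle$ only from $|\emptyset,\langle l\rangle\rangle$.

In all cases, $G^{a,b}_{k,l}$ is the coefficient of $|\emptyset,\langle l\rangle\rangle$ in
\[
\Phi=\sum_{m\geq0}T^mh_k(\bar z_1,\ldots,\bar z_{a-1}).
\]
This $\Phi$ is the unique solution of the stated equation, because $1-K$ has zero constant term as a series in the $x_i$ and $y_i$. Finally, $|\emptyset,\langle l\rangle\rangle$ is the only basis element in the image of $\Pi$ that contains the monomial $z_p^l$, and it contains it once.
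\end{proof}

\section{Reduction to walks}\label{sec:main}

Define $p$ functions of one variable by
\[
v_1(z)=\frac1{X(\bar z)},\qquad v_j(z)=z^{j-1}\quad(1<j<p),\qquad v_p(z)=\frac{z^{p-1}}{Y(z)},
\]
and put $\delta=\prod_{i<j}(1-z_i/z_j)$. Proposition \ref{prop:det} shows that $\delta K$ is a determinant in these functions. Proposition \ref{prop:orthant} replaces $\Pi$ by a projection that treats each variable separately. Propositions \ref{prop:finite} and \ref{prop:master} then allow us to invert the determinant.

\begin{prop}\label{prop:det}
We have $\delta K=\det\big(z_i^{1-i}v_j(z_i)\big)_{i,j=1}^p$.
\end{prop}
\begin{proof}
Since $p\geq2$, the second Pieri rule gives
\[
h_i(\bar z)h_j(z)=\sum_{m=0}^{\min(i,j)}s_{(j-m,0,\ldots,0,m-i)}(z).
\]
Hence $h_i(\bar z)h_j(z)-h_{i-1}(\bar z)h_{j-1}(z)=s_{(j,0,\ldots,0,-i)}(z)$ for all $i,j\geq0$, and so
\[
K=\sum_{i,j\geq0}[u^i]\frac1{X(u)}\cdot[u^j]\frac1{Y(u)}\cdot s_{(j,0,\ldots,0,-i)}(z).
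\]
Multiplying $s_{(j,0,\ldots,0,-i)}$ by $\prod_{m<m'}(z_{m'}-z_m)$ gives the determinant whose $m$th row is $(z_m^{-i},z_m,\ldots,z_m^{p-2},z_m^{p-1+j})$. Now sum over $i$ and $j$, using linearity in the first and last columns, and divide row $m$ by $z_m^{m-1}$.
\end{proof}

The \emph{orthant} is the set of monomials in which every lower variable has exponent at most $0$ and every upper variable has exponent at least $0$. Let $\Proj_i$ delete the monomials that violate the condition on $z_i$, and let $\Proj=\Proj_1\cdots\Proj_p$. All monomials of $\Phi$ lie in the orthant.

\begin{prop}\label{prop:orthant}
The series $\Phi$ of Proposition \ref{prop:transfer} satisfies $\Proj(\delta K\Phi)=\bar z_1^{\,k}$.
\end{prop}
\begin{proof}
For any variables $u_1,\ldots,u_m$, the definition of $s_\lambda$ gives
\[
s_\lambda(u)\prod_{i<j}(1-u_j/u_i)=\sum_{\pi\in S_m}\sgn(\pi)\prod_{i=1}^mu_i^{\lambda_{\pi(i)}-\pi(i)+i}.
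\]
If $\lambda_m<0$, then every term has a negative exponent, at the index $i$ with $\pi(i)=m$. If $\lambda=(k,0,\ldots,0)$, then a term with no negative exponent has $\pi(i)\leq i$ for all $i$. The only such term is $u_1^k$.

Write $\delta=\delta'\delta''$, where $\delta''$ is the product of the factors $1-z_i/z_j$ with $z_i$ lower and $z_j$ upper. Apply the previous paragraph to $(\bar z_1,\ldots,\bar z_{a-1})$ and to $(z_p,\ldots,z_a)$. We find that $\Proj(\delta'|\mu,\nu\rangle)=0$ whenever $\mu$ or $\nu$ has a negative part, and that $\Proj(\delta'h_k(\bar z_1,\ldots,\bar z_{a-1}))=\bar z_1^{\,k}$. Therefore $\Proj(\delta'K\Phi)=\bar z_1^{\,k}$.

Let $z_i$ be lower and $z_j$ upper. Multiplication by $z_i/z_j$ never moves a monomial from outside the orthant into it, and it moves $\bar z_1^{\,k}$ out. So the extra factor $\delta''$ does not change the projection.
\end{proof}

Introduce variables $q_{ij}$ for distinct $i,j\in\{1,\ldots,p\}$, and set $q_{ii}=1$. For $1\leq i\leq p$, put
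\begin{equation}\label{eq:sigma}
\sigma_i(z)=1-z^{1-i}\sum_{j=1}^pq_{ij}v_j(z),
\end{equation}
and let $M_i(z)$ be the walk series of $\sigma_i$, which is given by \eqref{eq:spitzer}. Call a monomial $\prod q_{ij}^{m_{ij}}$ \emph{balanced} if $\sum_jm_{ij}=\sum_jm_{ji}$ for every $i$. Let $\Bal$ keep the balanced terms of a series, and let $\CT$ be $\Bal$ followed by setting every $q_{ij}=1$. In other words, $\CT$ takes the constant term in $q_1,\ldots,q_p$ after the substitution $q_{ij}=q_j/q_i$. The next result shows that this is a finite operation on the series we need.

\begin{prop}\label{prop:finite}
Consider $p$ walks with prescribed endpoints, the $i$th weighted by $\sigma_i$. Only finitely many balanced monomials occur in their total weight together with a given monomial in the $x_i$ and $y_i$.
\end{prop}
\begin{proof}
A step of the $i$th walk that carries $q_{ij}$ has size $j-i$, plus the $y$-degree of its weight, minus the $x$-degree. Hence $\sum_j(j-i)m_{ij}$ is bounded for each $i$. We have
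\[
\sum_{i,j}(j-i)^2m_{ij}=\sum_{i,j}(j^2-i^2)m_{ij}-2\sum_ii\sum_j(j-i)m_{ij}.
\]
For a balanced monomial the first sum on the right is $0$, so the left side is bounded.
\end{proof}

Define operators on the span of the orthant by
\[
T_{ij}f=\Proj_i\big(z_i^{1-i}v_j(z_i)f\big),\qquad\Omega_i=\sum_jq_{ij}T_{ij}.
\]
Operators with different first indices act on different variables, so they commute. Thus $\det(T_{ij})$ is well defined. Since $\Omega_if=f-\Proj_i(\sigma_i(z_i)f)$, the operator $\Omega_i$ is invertible. The matrix entries of $\Omega_i^{-1}$ are the total weights of the $\sigma_i$-walks that stay on the half-line allowed for the exponent of $z_i$.

The following is the master theorem of Cartier and Foata \cite{CF}. We include a short proof.

\begin{prop}\label{prop:master}
We have $\Bal(\Omega_1^{-1}\cdots\Omega_p^{-1})\cdot\det(q_{ij}T_{ij})=1$.
\end{prop}
\begin{proof}
Write the matrix $(q_{ij}T_{ij})$ as $\operatorname{diag}(\Omega_i)+\Lambda$, so that every row of $\Lambda$ has sum $0$. For $I\subseteq\{1,\ldots,p\}$, let $\Lambda_I$ be the principal submatrix on $I$. Expanding the determinant by linearity in the rows gives
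\[
\Omega_1^{-1}\cdots\Omega_p^{-1}\det(q_{ij}T_{ij})=\sum_I\Big(\prod_{i\in I}\Omega_i^{-1}\Big)\det\Lambda_I.
\]
The empty set contributes $1$. Let $I$ be nonempty. If we set $q_{ij}=0$ for all $i\in I$ and $j\notin I$, then the rows of $\Lambda_I$ have sum $0$, and $\det\Lambda_I$ vanishes. So every monomial in the term indexed by $I$ contains some $q_{ij}$ with $i\in I$ and $j\notin I$. It contains no $q_{ij}$ with $i\notin I$. Such a monomial is not balanced, so the balanced part of the right side is $1$. Every monomial of $\det(q_{ij}T_{ij})$ is balanced, so this factor may be taken outside $\Bal$ on the left side.
\end{proof}

\begin{thm}\label{thm:main}
Let $a,b\geq1$ with $p=a+b-2\geq2$, and let $(k,l)$ be admissible. Then
\[
G^{a,b}_{k,l}=\CT\Big([z^k]M_1(z)\cdot M_2(0)\cdots M_{p-1}(0)\cdot[z^l]M_p(z)\Big).
\]
In particular,
\[
\sum_{n\geq0}\ \sum_{w\in S_n(J_a\oplus J_b)}x(w)\,y(w^{-1})=\CT\prod_{i=1}^p\exp\Big(\sum_{m\geq1}\frac{[z^0]\,\sigma_i(z)^m}{m}\Big),
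\]
with $\sigma_i$ as in \eqref{eq:sigma}. The right sides depend on $a$ and $b$ only through $a+b$.
\end{thm}
\begin{proof}
Propositions \ref{prop:det} and \ref{prop:orthant} say that $\det(T_{ij})\Phi=\bar z_1^{\,k}$. Apply both sides of Proposition \ref{prop:master} to $\Phi$, and take the coefficient of $z_p^l$. For each monomial in the $x_i$ and $y_i$, the series $\det(q_{ij}T_{ij})\Phi$ has only finitely many terms. By Proposition \ref{prop:finite} we may therefore set all $q_{ij}=1$. This gives
\[
[z_p^l]\Phi=\CT\,[z_p^l]\,\Omega_1^{-1}\cdots\Omega_p^{-1}\,\bar z_1^{\,k}.
\]
The left side is $G^{a,b}_{k,l}$ by Proposition \ref{prop:transfer}.

Before $\CT$ is applied, the right side is the total weight of $p$ independent walks. The first goes from $-k$ to $0$, the last goes from $0$ to $l$, and the others go from $0$ to $0$. The $i$th walk is never positive if $z_i$ is lower, and never negative if $z_i$ is upper. By admissibility, $z_1$ is lower if $k>0$, and $z_p$ is upper if $l>0$. Observation \ref{obs:reverse} turns every walk of the first kind into one of the second kind, which proves the first formula. The second follows from \eqref{eq:spitzer}.
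\end{proof}

\begin{cor}\label{cor:equiv}
The joint distribution on $S_n(J_a\oplus J_b)$ of the multiset of run lengths of $w$ and the multiset of run lengths of $w^{-1}$ depends only on $n$ and $a+b$. Among the patterns with $b\geq2$, the number $|\Des_{n,r}(J_a\oplus J_b)|$ depends only on $n$, $r$ and $a+b$. Explicitly, if $n=rN+l$ with $1\leq l\leq r$, then
\begin{equation}\label{eq:des}
|\Des_{n,r}(J_a\oplus J_b)|=\sum_{j=0}^N(-1)^j\,[x_r^{N-j}]\,G^{a,b}_{0,l+rj}\Big|_{y_1=y_2=\cdots=1}.
\end{equation}
\end{cor}
\begin{proof}
The first statement is the case $k=l=0$ of the theorem. For $l'\geq1$, let $f(m,l')$ count the avoiding permutations that consist of $m$ runs of length $r$ followed by one of length $l'$, and put $f(-1,l')=0$. When all $y_i=1$, the coefficient of the monomial $x_r^m$ in $G^{a,b}_{0,l'}$ is $f(m,l')+f(m-1,l'+r)$. The two terms correspond to a descent or an ascent in position $rm$. So the sum in \eqref{eq:des} telescopes to $f(N,l)$.
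\end{proof}

Yan, Ge and Zhang \cite{YGZ} give a bijection between the permutations avoiding $1243$ and those avoiding $2341$ that preserves descent sets. Reversing it and applying the corollary, we obtain
\[
|\Des_{n,r}(2143)|=|\Des_{n,r}(1432)|=|\Des_{n,r}(3421)|\qquad\text{for all }n\text{ and }r.
\]
When $r$ divides $n$, reverse-complementation adds $3214$ and $4312$ to this list. For $r=3$, these five patterns appear in a common row of the data in \cite{Lewis}.

For $r=2$, Yan \cite{Yan} shows that $|A_n(J_a\oplus J_b)|$ does not change when $J_a$ is replaced by $12\cdots a$. So \eqref{eq:des} also counts the alternating permutations of odd length that avoid $12354$, $123465$, and so on.

We next record when the answer is D-finite, that is, when its coefficients satisfy a linear recurrence with polynomial coefficients. Such a sequence is called \emph{P-recursive}.

\begin{cor}\label{cor:dfinite}
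Let $f$ and $g$ be rational power series with constant term $1$ over a field of characteristic zero. Under the specialization $X(u)=f(tu)$ and $Y(u)=g(tu)$, the series $G^{a,b}_{0,0}$ is D-finite in $t$.
\end{cor}
\begin{proof}
Let $Q_f$ and $Q_g$ be the numerators of $f$ and $g$, normalized to have constant term $1$. Then $1-\tilde\sigma_i=Q_f(t\bar z)Q_g(tz)(1-\sigma_i)$ is a polynomial in $t$, $z$, $\bar z$ and the $q_{ij}$. The logarithms of the two new factors have no $z^0$ term. By \eqref{eq:spitzer}, $M_i(0)$ is therefore unchanged when $\sigma_i$ is replaced by $\tilde\sigma_i$. It now counts excursions with a finite set of steps, so it is algebraic \cite{BF}.

The operation $\Bal$ is a Hadamard product with a rational series. Setting $q_{ij}=1$ is then a finite summation in each coefficient, by Proposition \ref{prop:finite}. Both operations preserve D-finiteness \cite{Lipshitz}.
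\end{proof}

For example, $f=1+u^r$ and $g=1/(1-u)$ show that $|\Des_{rn,r}(J_a\oplus J_b)|$ is P-recursive in $n$. The choice $f=1+\xi u/(1-u)$ and $g=1+\eta u/(1-u)$ gives the joint distribution of the numbers of descents of $w$ and of $w^{-1}$.

\section{The pattern $2143$}\label{sec:2143}

Let $a=b=2$, so that $p=2$. We may put $q_{12}=-1/t$ and $q_{21}=-t$, and then $\CT$ extracts the coefficient of $t^0$. With $W(z)=zX(\bar z)/Y(z)$, we have
\begin{equation}\label{eq:p2}
1-\sigma_1=\frac{1-W/t}{X(\bar z)},\qquad1-\sigma_2=\frac{1-t/W}{Y(z)}.
\end{equation}
Define $E_m(W)$ by $\sum_mE_m(W)t^m=\exp\sum_{m\geq1}t^m[z^0]W^m/m$. The denominators in \eqref{eq:p2} do not affect $M_1(0)$ or $M_2(0)$, so Theorem \ref{thm:main} becomes
\[
\sum_{w\text{ avoids }2143}x(w)\,y(w^{-1})=\sum_{m\geq0}E_m(W)\,E_m(1/W).
\]
For example, $E_1(W)=x_1-x_2y_1+\cdots$ and $E_2(W)=x_2+x_1^2+\cdots$, and $E_m(1/W)$ is obtained by exchanging $x$ with $y$. The sum begins $1+x_1y_1+x_2y_2+x_1^2y_1^2+\cdots$.

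For the rest of this section we set all $y_i=1$. Thus $Y(z)=1/(1-z)$ and
\[
W(z)=z(1-z)X(\bar z).
\]
Let $U=U(t)$ be the power series solution of $U=1+tU^2/X(U)$. Lagrange inversion gives, for $m\geq1$,
\begin{equation}\label{eq:lagrange}
[t^m]U^e=\frac em\,[u^{m-1}]\,\frac{(1+u)^{2m+e-1}}{X(1+u)^m}.
\end{equation}

\begin{thm}\label{thm:2143}
When all $y_i=1$, we have for all $k,l\geq0$ that
\[
G^{2,2}_{k,l}=\sum_{i=0}^k\sum_{m\geq1}\frac{i+1}{m}\cdot[z^{i+1}]W^m\cdot[t^{m-1}]U^{k+l+2-i}.
\]
\end{thm}
\begin{proof}
We have $\sigma_2=z+t\bar z/X(\bar z)$, so the only upward step of the second walk has size $1$ and weight $1$. Cutting a walk at its last visit to each level shows that $[z^l]M_2=M_2(0)^{l+1}$. Sorting the walks that return to $0$ by their final step then shows that $M_2(0)$ satisfies the equation for $U$. Hence $[z^l]M_2=U^{l+1}$.

By \eqref{eq:spitzer}, we have $1-\sigma_1(u)=N(u)/M_1(u)$, where
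\[
N(u)=\exp\big[\log(1-\sigma_1(u))\big]_{<0}.
\]
The negative powers of $u$ in $W(u)^m$ have $x$-degree greater than $m$. So $N=1$ when all $x_i=0$, and the coefficient in $N$ of each monomial in the $x_i$ is a polynomial in $1/u$ and $1/t$. The highest term of $1-\sigma_1(u)$ is $u^2/t$. It follows that $1/M_1(u)$ is a quadratic polynomial in $u$ with leading coefficient $1/t$.

Now substitute $t=W(z)$, working in the ring $\mathbb Q((z))[[x_1,x_2,\ldots]]$. By \eqref{eq:p2}, $1-\sigma_1(u)$ vanishes at $u=z$. It also vanishes at $u=1/U$, because $W(1/U)=(U-1)X(U)/U^2=t$. At both points $N$ is a unit. The points are distinct, since $1/U=1-z$ when all $x_i=0$. Therefore $1/M_1(u)=(u-z)(u-1/U)/t$, and so
\[
[u^k]M_1(u)=t\sum_{i=0}^k\bar z^{\,i+1}U^{k+1-i}.
\]

The residue of $W^{m-1}W'$ at $z=0$ is $1$ for $m=0$ and is $0$ for every other integer $m$. Thus $[t^0]F(t)=\Res_zF(W)W'/W$ for any series $F$ whose coefficients in the $x_i$ are Laurent series in $t$. Theorem \ref{thm:main} now gives
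\[
G^{2,2}_{k,l}=\sum_{i=0}^k\Res_z\ \bar z^{\,i+1}\,U(W)^{k+l+2-i}\,W'.
\]
To finish, expand the power of $U$ in powers of $W$, and use integration by parts in the form $\Res_z\bar z^{\,i+1}W^{m-1}W'=\frac{i+1}m[z^{i+1}]W^m$.
\end{proof}

\begin{cor}\label{cor:double}
Let $n=rN+l$ with $N\geq0$ and $1\leq l\leq r$. Then
\begin{multline*}
|\Des_{n,r}(2143)|=\sum_{j=0}^N\sum_{m=1}^{rj+1}\frac{(-1)^{N+(r-1)j+m+1}}{m^2}\binom mj\binom m{rj+1-m}\\
\times\binom{m+N-j-1}{N-j}\left[(l+1)\binom{2m+n-rj}{m-1}-l\binom{2m+n-rj-1}{m-1}\right].
\end{multline*}
\end{cor}
\begin{proof}
Take $X(u)=1+xu^r$. By \eqref{eq:des} and Theorem \ref{thm:2143}, the number we want is the coefficient of $x^N$ in
\[
\sum_{m\geq1}\frac1m\,[z]W^m\cdot[t^{m-1}]\frac{U^{l+2}}{X(U)}=\sum_{m\geq1}\frac1m\,[z]W^m\cdot[t^m]\big(U^{l+1}-U^l\big).
\]
The binomial theorem gives $[x^jz]W^m=(-1)^{rj+1-m}\binom mj\binom m{rj+1-m}$. Equation \eqref{eq:lagrange} gives $[x^it^m]U^e=(-1)^i\frac em\binom{m+i-1}i\binom{2m+e-1+ri}{m-1}$. Take $i=N-j$ and sum over $j$.
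\end{proof}

For example, when $r=2$ and $n=5$ the sum is $1+16-44+27-168+180=12$, which is $|A_5(2143)|$.

\section{A generating tree for descending runs}\label{sec:tree}

Theorem \ref{thm:main} forgets the order of the interior runs. The equidistribution cannot hold for each descent set separately, since $2143$ and $1432$ themselves have different descent sets. In this section we show that P-recursiveness also fails for some periodic descent sets.

For $r\geq2$, let $B_{n,r}$ be the set of permutations of length $r(n-1)+2$ whose ascent set is $\{1,r+1,\ldots,r(n-1)+1\}$. Thus $B_{n,2}=A_{2n}$. We extend the generating tree of \cite{Lewis} to $B_{n,r}(2143)$.

As in \cite{Lewis}, for $w\in S_m(2143)$ and $1\leq c\leq m+1$, the \emph{extension} of $w$ by $c$ is formed by increasing every entry that is at least $c$ and then appending $c$. The value $c$ is \emph{active} if the result avoids $2143$. It is inactive exactly when there are $i<j<k$ with $w_j<w_i<c\leq w_k$. Let $\theta(w)$ be the least entry of $w$ that has a smaller entry to its right, or $m+1$ if there is none. Every $c\leq\theta(w)$ is active, and we call these values \emph{low}. The other active values are \emph{high}. The next result is a form of West's tree for $2143$ \cite{West}.

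\begin{prop}\label{prop:step}
Let $w'$ be the extension of $w\in S_m(2143)$ by an active value $c$.
\begin{enumerate}
\item If $c$ is low, then $\theta(w')=c+1$, and $w'$ has one more active value than $w$.
\item If $c$ is high, then $\theta(w')=\theta(w)$. The active values of $w'$ are $1,\ldots,\theta(w)$ together with the numbers $c'+1$, where $c'\geq c$ is active for $w$.
\end{enumerate}
Every extension that creates a descent uses a low value.
\end{prop}
\begin{proof}
Suppose that $c$ is low. No entry of $w'$ that is at most $c$ has a smaller entry to its right. If $c\leq m$, the entry $c+1$ does have one, and if $c=m+1$ then $w'$ is increasing. So $\theta(w')=c+1$. The new entry cannot play the role of $w_k$ in the test above. Hence the inactive values of $w'$ are those of $w$, each increased by $1$.

Suppose that $c$ is high. The new inversions all have larger entry greater than $c$, so $\theta$ is unchanged. The new entry makes every value in $(\theta(w),c]$ inactive and does not affect larger values. For $c'\geq c$, a triple of old entries makes $c'+1$ inactive for $w'$ exactly when it makes $c'$ inactive for $w$.

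In both cases, the active values of $w'$ that are at most its last entry $c$ are low. This proves the final statement.
\end{proof}

The \emph{parent} of a permutation in $B_{n+1,r}(2143)$ is the permutation that is order-isomorphic to what remains after its last $r$ entries are deleted. Label a permutation by $(g,h)$, where $g$ is its next-to-last entry and $h$ is its number of active values.

\begin{prop}\label{prop:rule}
The root $12$ has label $(1,3)$. A permutation with label $(g,h)$ has one child for each choice of integers
\[
g+1\geq g_1\geq\cdots\geq g_{r-1}\geq1\qquad\text{and}\qquad g_{r-1}+2\leq h'\leq h+r,
\]
and this child has label $(g_{r-1},h')$.
\end{prop}
\begin{proof}
Suppose that $u$ was formed by a low extension by $g$ and has $H$ active values. Then $\theta(u)=g+1$. An ascent is created by the low value $g+1$ or by a high value. By Proposition \ref{prop:step}, the first choice leaves $H+1$ active values, and the others leave $g+2,\ldots,H$ active values, once each. In every case the next-to-last entry is $g$, and the active values that would now create a descent are exactly $1,\ldots,g+1$.

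Every element of $B_{n,r}(2143)$ arises in this way, because its next-to-last entry is either its first entry or the bottom of a descent. A child is formed by adding $r-1$ descents and then one ascent. The descents use low values $g+1\geq g_1\geq\cdots\geq g_{r-1}$ and leave $h+r-1$ active values. The first paragraph, with $H=h+r-1$, describes the final ascent.
\end{proof}

Let $\mathcal W_{n,r}$ be the set of words with $n$ letters $\mathsf A$, with $(r-1)(n-1)+1$ letters $\mathsf B$, and with $n$ letters $\mathsf C$, that satisfy the following condition. For each $i\leq n$, the $((r-1)(i-1)+1)$th $\mathsf B$ comes after the $i$th $\mathsf A$ and before the $i$th $\mathsf C$. For $r=2$ these words encode the standard Young tableaux of shape $\langle n,n,n\rangle$. So the first statement below contains Lewis's theorem for even lengths.

\begin{thm}\label{thm:nonP}
For $r\geq2$ and $n\geq1$ we have $|B_{n,r}(2143)|=|\mathcal W_{n,r}|$. For each $r\geq3$, this sequence is not P-recursive in $n$.
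\end{thm}
\begin{proof}
The parent of a word in $\mathcal W_{n+1,r}$ is obtained by deleting its last $\mathsf A$, its last $r-1$ letters $\mathsf B$, and its last $\mathsf C$. Label a word by $(g,h)$, where $g$ letters follow its last $\mathsf B$ and $h-1$ letters follow its last $\mathsf A$. The root $\mathsf{ABC}$ has label $(1,3)$.

To form a child, first insert $r-1$ new letters $\mathsf B$ among the $g$ letters $\mathsf C$ at the end of the word. If the $j$th of them is followed by $g_j-1$ old letters, the condition is $g+1\geq g_1\geq\cdots\geq g_{r-1}\geq1$. Next append the new $\mathsf C$. Finally, insert the new $\mathsf A$ anywhere after the previous $\mathsf A$ and before the last $\mathsf B$. The number of letters after it may be any integer from $g_{r-1}+1$ to $h+r-1$. This is the rule of Proposition \ref{prop:rule}, so the two trees are isomorphic.

In terms of letter counts, the condition defining $\mathcal W_{n,r}$ says that every prefix satisfies
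\[
(r-1)\,\#\mathsf A\ \geq\ \#\mathsf B\ \geq\ (r-1)\,\#\mathsf C-(r-2).
\]
Let $t_n$ count the words with $n$ letters $\mathsf A$, $(r-1)n$ letters $\mathsf B$ and $n$ letters $\mathsf C$ in which every prefix satisfies $(r-1)\#\mathsf A\geq\#\mathsf B\geq(r-1)\#\mathsf C$. The injections $\omega\mapsto\omega\,\mathsf{ABC}$ and $\omega\mapsto\mathsf A\mathsf B^{r-1}\,\omega\,\mathsf B^{r-2}\mathsf C$ show that
\[
t_{n-1}\leq|\mathcal W_{n,r}|\leq t_{n+1}.
\]
The numbers $t_n$ count Wallner's large tandem excursions with parameters $(r-1,1,r-1)$. He shows in \cite[Sections 2 and 3]{Wallner}, using \cite{BBM, DW}, that
\[
t_n=\Theta(\kappa^nn^{-\gamma}),\qquad\gamma=1+\frac{\pi}{\arccos(1/r)},
\]
for some $\kappa>0$. The same estimate therefore holds for $|\mathcal W_{n,r}|$. For $r\geq3$ the exponent $\gamma$ is irrational, by Niven's theorem \cite{Niven}.

We finish with the argument of \cite{BRS}. Suppose that $F(t)=\sum_n|\mathcal W_{n,r}|t^n$ is D-finite. It has integer coefficients and a positive radius of convergence. By theorems of Andr\'e, Chudnovsky and Katz (see \cite{Gar}), its minimal differential equation has only regular singularities, with rational exponents. So as $t$ increases to $1/\kappa$, each derivative of $F$ is asymptotic to a constant times $(1-\kappa t)^e\log^j(1-\kappa t)$, for some rational $e$ and some integer $j$. But the estimate above gives $F^{(m)}(t)=\Theta\big((1-\kappa t)^{\gamma-m-1}\big)$ for $m>\gamma$. This contradicts the irrationality of $\gamma$.
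\end{proof}

\section{Open problems}\label{sec:open}

The proof of Theorem \ref{thm:main} uses cancellation at several points, and the formulas it produces have signs.

\begin{quest}
Is there a bijection from $S_n(J_a\oplus J_b)$ to $S_n(J_{a+1}\oplus J_{b-1})$, for $b\geq2$, that preserves the multisets of run lengths of $w$ and of $w^{-1}$? Is there a formula without signs for $|\Des_{n,r}(2143)|$ when $r\geq3$?
\end{quest}

For $2143$ and $1432$, the equidistribution of the number of descents alone already follows bijectively from \cite{YGZ} together with either \cite{DLZ} or \cite{ZZ}.

Corollary \ref{cor:equiv} does not extend to three layers. The patterns $12543$ and $21354$ each have three layers, are Wilf-equivalent by \cite{BWX}, and have the same run lengths. According to the data in \cite{Lewis}, they are avoided by $114621$ and $115515$ elements of $\Des_{12,3}$, respectively. The same data show one further pattern of length four that agrees with $2143$ as far as they go.

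\begin{quest}
Is $|\Des_{3n,3}(4231)|$ different from $|\Des_{3n,3}(2143)|$ for some $n\geq5$?
\end{quest}

Finally, Corollary \ref{cor:dfinite} and Theorem \ref{thm:nonP} treat only two families of periodic descent sets.

\begin{quest}
For which periodic descent sets are the permutations avoiding $J_a\oplus J_b$ counted by a P-recursive sequence?
\end{quest}

\section{Appendix}\label{sec:appendix}

Table \ref{table:check} evaluates the formulas of Section \ref{sec:2143} with $X(u)=1+xu^r$. The terms are grouped by the power $x^j$ taken from $W^m$. The rows in which $r$ divides $n$ use Theorem \ref{thm:2143} with $k=l=0$, and the others use Corollary \ref{cor:double}. Every total agrees with the brute-force counts in \cite{Lewis}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|cc||rrrrr|r|}
\hline
$r$ & $n$ & $j=0$ & $j=1$ & $j=2$ & $j=3$ & $j=4$ & Total\\
\hline\hline
2 & 5 & $1$ & $-28$ & $39$ & & & $12$\\
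2 & 6 & $0$ & $23$ & $-270$ & $289$ & & $42$\\
2 & 7 & $-1$ & $100$ & $-742$ & $753$ & & $110$\\
\hline
3 & 6 & $0$ & $-44$ & $63$ & & & $19$\\
3 & 9 & $0$ & $215$ & $-4438$ & $4865$ & & $642$\\
3 & 12 & $0$ & $-634$ & $73616$ & $-498628$ & $455423$ & $29777$\\
\hline
\end{tabular}
\end{center}
\caption{Contributions to $|\Des_{n,r}(2143)|$.}
\label{table:check}
\end{table}

\end{document}
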